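\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rem}[defn]{Remark}
\newtheorem{cons}[defn]{Construction}
\newtheorem{exam}[defn]{Example}
\newtheorem{nota}[defn]{Notation}

\theoremstyle{plain}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title[Weak mixing and orthogonality to the constants]{Weak mixing and orthogonality to the constants:\\ \footnotesize\mdseries A short proof of Jaoui's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic vector field is orthogonal to the constants when no differential extension of the base field gives it a new rational first integral. Jaoui proved that this holds for a real vector field whose flow is topologically weakly mixing on a Zariski-dense compact set, and for the very general member of any smooth family with absolutely irreducible fibres containing it.

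We prove both results by a direct argument of linear algebra. A first integral over any differential field forces an explicit determinant of Taylor series to vanish, and weak mixing prevents it from vanishing.
\end{abstract}

\maketitle

Since Poincaré, complicated dynamics has been used to show that a differential equation has no conserved quantity. The model theory of differential fields singles out a stronger form of non-integrability, \textit{orthogonality to the constants}, in which conserved quantities may have coefficients in an arbitrary differential field. Such coefficients have no evident dynamical meaning. Jaoui \cite{J1} nevertheless found a dynamical criterion for this property, and he applied it to geodesic flows in negative curvature and to Anosov flows \cite{J2,J3}.

The purpose of this article is to give a short and elementary proof of that criterion and of its version in families, which together form the main result of \cite{J1}.

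\medskip

\textbf{Autonomous equations and their real flows.} All fields have characteristic $0$. An \textit{autonomous equation} over a field $k$ is a pair $(X,v)$, where $X$ is an absolutely irreducible variety over $k$ and $v$ is a rational vector field, that is, a $k$-derivation of $k(X)$.

When $k=\R$, let $M$ be the analytic manifold of real points at which $X$ is smooth and $v$ is defined. Integrating $v$ gives a local analytic flow $\phi$ on $M$, the \textit{regular real flow} of $(X,v)$. On a compact invariant subset $K\subset M$, it is defined for all times. It is \textit{topologically weakly mixing} on $K$ if, for every $N\geq 1$, the diagonal flow on $K^N$ is topologically transitive.

\begin{thmx}[{Jaoui \cite[Théorème 4.2.2]{J1}}]\label{A}
Let $(X,v)$ be an autonomous equation over $\R$, with regular real flow $(M,\phi)$. If $\phi$ is topologically weakly mixing on some compact invariant set $K\subset M$ which is Zariski-dense in $X$, then the generic type of $(X,v)$ is orthogonal to the constants.
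\end{thmx}

\textbf{Families of equations.} A \textit{smooth family of autonomous equations} $(\mathcal X,v)\to S$ consists of a smooth morphism of varieties $\mathcal X\to S$ with absolutely irreducible fibres, and a regular vector field $v$ on $\mathcal X$ tangent to the fibres.

\begin{thmx}[{Jaoui \cite[Théorème 4.3.1]{J1}}]\label{B}
Let $(\mathcal X,v)\to S$ be a smooth family of autonomous equations, where $S$ is a smooth irreducible variety over a subfield $k$ of $\R$. Assume that the fibre $(\mathcal X,v)_p$ over some $p\in S(\R)$ satisfies the hypothesis of Theorem \ref{A}.

Then, for every $s\in S(\C)$ outside a countable union of proper closed $k$-subvarieties of $S$, the generic type of $(\mathcal X,v)_s$ is orthogonal to the constants.
\end{thmx}

\textbf{The earlier proof.} In \cite{J1}, Theorem \ref{A} is obtained in four steps.
\begin{itemize}
\item[(a)] Non-orthogonality yields a rational first integral on some power $(X,v)^n$. This uses Shelah's reflection principle, together with stable embeddedness and elimination of imaginaries for the constants \cite[\S 2.1]{J1}.
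\item[(b)] The indeterminacy locus of this first integral is shown to be invariant, using Zariski's Main Theorem. Every real point then lies on a proper invariant subvariety \cite[\S 4.1]{J1}.
\item[(c)] Invariance under the derivation is compared with invariance under the complex and real flows \cite[\S 3.1]{J1}.
\item[(d)] A Baire-type argument produces a dense orbit in $K^n$ \cite[\S 3.2]{J1}, which contradicts (b) and (c).
\end{itemize}
Theorem \ref{B} is then deduced from a specialization theorem for first integrals, proved by induction on the dimension of the base \cite[\S\S 2.2--2.3]{J1}. Jaoui and Moosa \cite[Theorem 1.1]{JM} later showed that $n=2$ suffices in (a). This sharpens the argument, at the price of the theory of binding groups. We know of no other proof of the criterion.

\medskip

\textbf{A determinant on the graph of the flow.} Our proof uses none of the steps (a)--(d). In particular, the first integral is never descended to $\R$. If $P/Q$ is a first integral with coefficients in any differential field, then Taylor expansion $g\mapsto\widehat g$ gives the identity
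\[
Q\,\widehat P-P\,\widehat Q=0 .
\]
Informally, this is a linear relation between finitely many fixed functions $e_i(x)e_j(y)$ along the graph $y=\phi_t(x)$. The unknown differential field enters only through the coefficients of the relation, and a determinant eliminates them. On the other hand, weak mixing says exactly that the graph of a suitable $\phi_t$ passes close to any given finite subset of $K\times K$. So the determinant does not vanish. Since non-vanishing of a determinant persists under deformation, the same computation gives Theorem \ref{B}.

Model theory is used only to unwind the definition of orthogonality. Beyond this, Theorem \ref{A} needs the analyticity of trajectories and the identity theorem in one real variable. Theorem \ref{B} also needs Hensel's lemma and Krull's intersection theorem.

Several ingredients have precedents. The Taylor homomorphism is classical. It is the basis of Umemura's Galois theory \cite{Um}, and it appears in step (c) above. For rational self-maps, the link between invariant functions after base change and iterates lying in a single algebraic family is found in the work of Chatzidakis and Hrushovski \cite{CH} and of Bell, Moosa and Satriano \cite{BMS}. Detecting first integrals of bounded degree, with constant coefficients, by a determinant or by linear algebra on power series solutions is the method of extactic curves \cite{Pe,BCCW}. Finally, the successive approximation in Proposition \ref{deformation} is a linear version of an argument of \cite[\S 2.2]{J1}.

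\medskip

\textbf{Organization of the article.} The first section gives a determinantal criterion for orthogonality to the constants. The second verifies it for weakly mixing flows, which proves Theorem \ref{A}. The third treats families.

\setcounter{tocdepth}{1}
\tableofcontents

\section{First integrals and orthogonality to the constants}

In this section, $k$ is a field with the trivial derivation. We recall the standard translation of orthogonality to the constants into differential algebra. We then show that this property follows from the non-vanishing of certain determinants defined over $k$.

\subsection{Orthogonality in differential-algebraic terms}

\begin{nota}
Let $(X,v)$ be an autonomous equation over $k$, and let $(L,\delta)$ be a differential field extension of $(k,0)$. We write $L(X)$ for the function field of $X_L$. It carries a unique derivation extending both $\delta$ and $v$, again denoted by $\delta$.
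\end{nota}

We use two basic facts about the theory $\mathbf{DCF}_0$ (see \cite{Ma,Mo}). It eliminates quantifiers, and two tuples are independent over a differential field $L$ exactly when the differential fields that they generate over $L$ are algebraically independent over $L$.

Thus a realization $a$ of the non-forking extension to $L$ of the generic type of $(X,v)$ generates a copy of $(L(X),\delta)$ over $L$. A generic constant over $L$ is a constant $c$ transcendental over $L$. By definition, the generic type is \textit{orthogonal to the constants} if, for every $L$, any such $a$ and $c$ are independent over $L$. We then also say that $(X,v)$ is orthogonal to the constants.

\begin{lem}\label{translation}
The equation $(X,v)$ is orthogonal to the constants if and only if, for every differential field extension $L$ of $(k,0)$, every $f\in L(X)$ with $\delta f=0$ belongs to $L$.
\end{lem}

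\begin{proof}
Non-orthogonality means that, for some $L$, there is a constant $c$ which is transcendental over $L$ and algebraic over $L(X)$. Any constant in $L(X)\setminus L$ is of this kind, since $L$ is algebraically closed in $L(X)$.

Conversely, let $c^m+\sum_{i<m}f_ic^i=0$ be the minimal equation of such a $c$ over $L(X)$. Differentiating gives $\sum_{i<m}\delta(f_i)c^i=0$, so all the $f_i$ are constants. They do not all lie in $L$, because $c$ is transcendental over $L$.
\end{proof}

\begin{rem}\label{basechange}
This property is unchanged if $X$ is replaced by a non-empty open subset. Moreover, for a field extension $k\subset k'$, it holds for $(X,v)$ if and only if it holds for $(X_{k'},v)$. One direction is clear. For the other, embed $L$ and $(k',0)$ over $k$ in a common differential field $L'$, which quantifier elimination allows, and use $L(X)\cap L'=L$.
\end{rem}

\subsection{A determinantal criterion}

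\begin{cons}
For an element $g$ of a differential $\mathbb Q$-algebra $(A,\delta)$, put
\[
\widehat g=\sum_{n\geq 0}\frac{\delta^n(g)}{n!}\,t^n\ \in A[[t]].
\]
By the Leibniz formula, $g\mapsto\widehat g$ is a ring homomorphism. It fixes every constant.

Let $(U,v)$ be an autonomous equation over $k$, with $U$ affine and $v$ regular. For $g\in k[U]$ and $u\in U(k)$, evaluating the coefficients of $\widehat g$ at $u$ gives a series $\widehat g(u)\in k[[t]]$. For $e=(e_1,\dots,e_r)\in k[U]^r$, set $N=r^2$, and for $x=(x_1,\dots,x_N)\in U(k)^N$ define
\[
\Delta_e(x)=\det\big(e(x_1)\otimes\widehat e(x_1),\ \dots,\ e(x_N)\otimes\widehat e(x_N)\big)\ \in k[[t]].
\]
Here $e(u)\otimes\widehat e(u)$ is the row vector whose $N$ entries are the products $e_i(u)\,\widehat{e_j}(u)$.
\end{cons}

\begin{Prop}\label{criterion}
Suppose that every non-zero finite-dimensional subspace of $k[U]$ has a basis $e$ such that $\Delta_e(x)\neq0$ for some $x\in U(k)^N$. Then $(U,v)$ is orthogonal to the constants.
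\end{Prop}

\begin{proof}
Otherwise, Lemma \ref{translation} gives a differential field $L$ and $f\in L(U)\setminus L$ with $\delta f=0$. Write $f=P/Q$ with $P,Q\in L\otimes_kE$, for a finite-dimensional subspace $E\subset k[U]$. In any basis $e$ of $E$, we have
\[
P=\sum_i a_ie_i,\qquad Q=\sum_i b_ie_i\qquad(a_i,b_i\in L).
\]
From $P=fQ$ and $\widehat f=f$ we get $\widehat P=f\widehat Q$. Hence, in $(L\otimes_kk[U])[[t]]$,
\begin{equation}\label{relation}
0=Q\,\widehat P-P\,\widehat Q=\sum_{i,j}c_{ij}\,e_i\,\widehat{e_j},
\qquad\text{where } c_{ij}=b_i\,\widehat{a_j}-a_i\,\widehat{b_j}\in L[[t]].
\end{equation}
The constant terms $b_ia_j-a_ib_j$ of the $c_{ij}$ are not all zero, because $f\notin L$. Evaluating (\ref{relation}) at $u\in U(k)$ shows that the non-zero vector $(c_{ij})$ is killed by every row $e(u)\otimes\widehat e(u)$. Since $L[[t]]$ is a domain, $\Delta_e(x)=0$ for all $x\in U(k)^N$. This contradicts the hypothesis for $E$.
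\end{proof}

\begin{exam}
Take $v=d/dz$ on the affine line, and $L=k(\tau)$ with $\delta\tau=1$. For the first integral $f=z-\tau$, relation (\ref{relation}) reads $\widehat z-z-t=0$. It says that the graph of each $\phi_t$ is a line. Over $\R$ this flow is topologically transitive, so transitivity alone would not suffice in Theorem \ref{A}.
\end{exam}

\section{The dynamical criterion}

We now take $k=\R$. After recalling the definition of weak mixing, we show that it prevents the determinants $\Delta_e$ from vanishing identically.

\subsection{Topologically weakly mixing flows}

\begin{defn}
A continuous flow $(\phi_t)_{t\in\R}$ on a space $K$ is \textit{topologically transitive} if, whenever $V,W\subset K$ are open and non-empty, some $\phi_t(V)$ meets $W$. It is \textit{topologically weakly mixing} if the diagonal flow on $K^N$, still denoted by $\phi$, is topologically transitive for every $N\geq1$.
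\end{defn}

\begin{rem}
One often asks only for transitivity on $K^2$. The two definitions agree, by the following argument of Furstenberg \cite{Fu}. Given non-empty open sets $V_1,W_1,V_2,W_2\subset K$, transitivity on $K^2$ gives a time $s$ for which $V=V_1\cap\phi_{-s}(V_2)$ and $W=W_1\cap\phi_{-s}(W_2)$ are both non-empty. If $\phi_t(V)$ meets $W$, then $\phi_t(V_i)$ meets $W_i$ for $i=1,2$. So two pairs of open sets can be replaced by a single pair, and by induction so can $N$ pairs.
\end{rem}

\subsection{Non-vanishing of the determinants}

\begin{Prop}\label{nonvanishing}
Let $(X,v)$ satisfy the hypothesis of Theorem \ref{A}, and let $U\subset X$ be a non-empty smooth affine open subset on which $v$ is regular. If $e_1,\dots,e_r\in\R[U]$ are linearly independent, then $\Delta_e(x)\neq0$ for some $x\in U(\R)^N$.
\end{Prop}

\begin{proof}
Consider the regular function on $U^N\times U^N$ given by
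\[
D(x,y)=\det\big(e(x_1)\otimes e(y_1),\ \dots,\ e(x_N)\otimes e(y_N)\big).
\]
The set $K_U=K\cap U(\R)$ is open in $K$ and Zariski-dense in $U$. No non-trivial linear combination of the $e_i$ vanishes on it, so there are $u_1,\dots,u_r\in K_U$ such that $e(u_1),\dots,e(u_r)$ is a basis of $\R^r$. The vectors $e(u_i)\otimes e(u_j)$ then form a basis of $\R^N$. Thus $D$ is non-zero at some point of $K_U^N\times K_U^N$, and therefore throughout a product $V\times W$ of non-empty open subsets of $K_U^N$. By weak mixing, there are $x\in V$ and $T\in\R$ with $\phi_T(x)\in W$.

Along a trajectory in $U$, the derivation $v$ acts as $d/dt$. So $\Delta_e(x)$ is the Taylor series at $t=0$ of the analytic function $D(x,\phi_t(x))$. Suppose that this series is zero. Then, for small $t$, the analytic curve $\gamma(t)=\phi_t(x)$ lies in the Zariski-closed set
\[
Z=X^N\setminus\{y\in U^N\mid D(x,y)\neq0\}.
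\]
Locally on $\R$, the set $\gamma^{-1}(Z)$ is defined by the vanishing of analytic functions. By the identity theorem its interior is closed, and so it is all of $\R$. But $\gamma(T)\notin Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $U$ as in Proposition \ref{nonvanishing}. Then Proposition \ref{criterion} applies to $(U,v)$, which has the same generic type as $(X,v)$.
\end{proof}

\begin{rem}
Compactness and invariance of $K$ served only to define the flow on $K$. The proof works for any Zariski-dense subset $K\subset M$ such that, for every $N$, any two non-empty open subsets of $K^N$ are joined by a trajectory in $M^N$.

The absence of non-constant rational first integrals on the powers $(X,v)^n$ is now a consequence of Theorem \ref{A}. Apply Lemma \ref{translation} with $L=\R(X^{n-1})$ and use induction on $n$.
\end{rem}

\section{The dynamical criterion in families}

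In this section, $R=\R[[\eps]]$ and $F=\R((\eps))$, both with the trivial derivation. We first show that the determinants remain non-zero in a deformation over $R$. We then obtain Theorem \ref{B} by restricting the family to a generic arc through $p$.

We use two facts of commutative algebra. \textit{Hensel's lemma} says that, for a smooth $R$-scheme $Y$, the reduction map $Y(R)\to Y(\R)$ is surjective \cite[18.5.17]{EGA}. \textit{Krull's intersection theorem} says that $\bigcap_nI^n=0$ for every proper ideal $I$ of a noetherian domain \cite[Corollary 10.18]{AM}.

\subsection{Deformations over a formal arc}

\begin{Prop}\label{deformation}
Let $\mathcal U=\mathrm{Spec}(B)$ be a smooth affine $R$-scheme, and let $v$ be an $R$-derivation of $B$. Suppose that the special fibre $U_0$ and the generic fibre $U_F$ are non-empty and absolutely irreducible, and that $(U_0,v)$ satisfies the conclusion of Proposition \ref{nonvanishing} for every linearly independent tuple. Then $(U_F,v)$ is orthogonal to the constants.
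\end{Prop}

\begin{proof}
By flatness, $B$ embeds in $B[1/\eps]=F[U_F]$, so it is a noetherian domain. Since $B/\eps B=\R[U_0]$ is non-zero, we have $\bigcap_n\eps^nB=0$.

Let $E\subset F[U_F]$ be a non-zero finite-dimensional $F$-subspace. It is spanned by $\Lambda=E\cap B$. Elements of $\Lambda$ with $\R$-linearly independent reductions modulo $\eps$ are $F$-linearly independent, because a non-trivial relation can be scaled to have coefficients in $R$, one of them a unit. So the image of $\Lambda$ in $\R[U_0]$ has a finite basis $\bar e=(\bar e_1,\dots,\bar e_r)$, and it lifts to an $F$-linearly independent tuple $e\in\Lambda^r$.

As $\Lambda\cap\eps B=\eps\Lambda$, every $w\in\Lambda$ can be written as $\sum_ic_ie_i+\eps w'$ with $c_i\in\R$ and $w'\in\Lambda$. Iterating, we find $a_i\in R$ such that
\[
w-\sum_ia_ie_i\in\bigcap_n\eps^nB=0 .
\]
Hence $e$ is a basis of $E$.

Now choose $\bar x\in U_0(\R)^N$ with $\Delta_{\bar e}(\bar x)\neq0$, and lift it to $x\in\mathcal U(R)^N$ by Hensel's lemma. The series $\Delta_e(x)\in R[[t]]$ reduces modulo $\eps$ to $\Delta_{\bar e}(\bar x)$, so it is non-zero. We conclude by Proposition \ref{criterion}, applied over $F$.
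\end{proof}

\subsection{Very general fibres}

\begin{proof}[Proof of Theorem \ref{B}]
The family is defined over a finitely generated subfield of $k$, so we may assume that $k$ is countable. Then $S$ has only countably many proper closed $k$-subvarieties. A point $s\in S(\C)$ outside all of them lies over the generic point $\eta$ of $S$. By Remark \ref{basechange}, it is therefore enough to find one $F$-point of $S$ lying over $\eta$ whose fibre is orthogonal to the constants.

Let $m=\dim S$, and choose an étale $k$-morphism $z:S'\to\mathbb A^m$ on an open neighbourhood $S'$ of $p$ in $S$. Choose $u\in\R^m$ with coordinates algebraically independent over $k$. By Hensel's lemma, the point
\[
(1-\eps)\,z(p)+\eps\,u\ \in\ \mathbb A^m(R)
\]
lifts to a point $\sigma\in S'(R)$ reducing to $p$. No non-zero polynomial over $k$ vanishes at $z(\sigma)$: its value there is a polynomial in $\eps$ which is non-zero at $\eps=1$. Since $S$ is irreducible of dimension $m$, the $F$-point defined by $\sigma$ lies over $\eta$.

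The pull-back of $\mathcal X$ along $\sigma$ is a smooth $R$-scheme with absolutely irreducible fibres, and its special fibre is $\mathcal X_p$. Let $\mathcal U$ be an affine open subset meeting the special fibre. By flatness, it also meets the generic fibre. Propositions \ref{nonvanishing} and \ref{deformation} show that this generic fibre is orthogonal to the constants, as required.
\end{proof}

\end{document}
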